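\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\ov}{\overline}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\Sel}{{\rm Sel}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\crk}{{\rm crk}}
\newcommand{\con}{{\rm con}}
\newcommand{\var}{{\rm var}}

\begin{document}

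\title{Torsion in the higher $K$-groups of varieties over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Local fields, Algebraic $K$-theory, Higher Chow groups, $p$-adic regulators}
\subjclass[2020]{Primary 19E15; Secondary 14G20, 19F27, 11R34}

\maketitle

\begin{quote}\emph{Abstract.}
Let $X$ be a smooth projective variety of dimension $d$ over a $p$-adic field $k$. For $m>d$, the prime-to-$p$ torsion of $K_m(X)$ is known to be finite. We show that the $p$-primary torsion detects the field of definition of $X$. Its corank is at least $[k:\Q_p]$ times the dimension of the cohomology, in degrees of the parity of $m$, that varies when $X$ is spread out over a number field. Equality holds if the rest of that cohomology is algebraic, and it holds in general under the Bass conjecture. In particular, a curve, an abelian variety or a $K3$ surface whose higher $K$-groups have finite torsion is defined over $\Qb$. We also show that the known range of finiteness for prime-to-$p$ torsion over higher local fields is optimal.
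\end{quote}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}

\subsection{Background}
The conjectures of Bass and Parshin predict that the higher $K$-groups of a smooth projective variety over a finite field are finite. Over a local field these groups are very large, but one may hope that their torsion is still finite. Over $\C$, Pedrini and Weibel \cite{PW} showed that the $K$-groups above the dimension are divisible-by-finite.

Gupta, Krishna and Rathore \cite{GKR} recently obtained a non-archimedean counterpart. Let $X$ be a variety of dimension $d$ over an $N$-local field $k_N$ whose last residue field has characteristic $p$. They show that the prime-to-$p$ torsion of $K_m(X)$ is finite for $m\ge d+N$ \cite[Corollary~6.4]{GKR}. For $m\ge d+N+1$, they show that $K_m(X)$ is the sum of a finite group and a uniquely $p'$-divisible group \cite[Theorem~1.1]{GKR}. They treat the $p$-primary part only when $k_N$ has characteristic $p$.

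The remaining case includes all $p$-adic fields. There the $p$-primary torsion is controlled by the image of the $p$-adic regulator, and it has been studied in low degrees. Asakura \cite{As} proved that $K_1$ of a Tate curve has finite torsion over subfields of the fields $\Q_p(\zeta)$. Asakura and Saito \cite{AS} found surfaces with infinite torsion in $\CH_0$ and curves with infinite torsion in $K_1$.

In this article we study the $p$-primary torsion of $K_m(X)$ for all smooth projective $X$ over a $p$-adic field and all $m\ge d+1$. This is exactly the range in which the prime-to-$p$ torsion is known to be finite.

\subsection{Algebraic $K$-groups over $p$-adic fields}
Let $k$ be a finite extension of $\Q_p$. Let $X$ be a smooth, projective, geometrically connected $k$-variety of dimension $d$. Choose a finitely generated subfield $F\subset k$ over which $X$ is defined. The group $\Gal(\ov F/F\Qb)$ acts on $V^i=H^i(X_{\ov k},\Q_p)$. The vectors with finite orbit form a subspace $V^i_\con$, which we call the \emph{constant part}. It does not depend on $F$. We put
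\[
v_i(X)=\dim V^i-\dim V^i_\con .
\]
These numbers vanish if $X_{\ov k}$ is defined over $\Qb$. Our main result is the following.

\begin{thm}\label{thm:Main}
For every $m\ge d+1$, we have
\[
K_m(X)\{p\}\cong(\Q_p/\Z_p)^{r_m}\oplus(\text{a finite group}),
\]
where
\[
r_m\ \ge\ [k:\Q_p]\sum_{i\equiv m\ ({\rm mod}\ 2)}v_i(X).
\]
Equality holds in each of the following cases.
\begin{enumerate}
\item For every $i\equiv m \pmod 2$, the space $V^i_\con$ is spanned by classes of algebraic cycles on $X_{\ov k}$. For odd $i$, this means $V^i_\con=0$.
\item The Bass conjecture holds, that is, regular schemes of finite type over $\Z$ have finitely generated $K$-groups.
\end{enumerate}
\end{thm}

Thus a single torsion subgroup can certify that a variety comes from a number field.

\begin{cor}\label{cor:Alg}
Suppose that $X$ is a curve, or has trivial canonical bundle, or is a hypersurface in $\mathbb P^{d+1}$ other than a cubic surface. If $K_m(X)\{p\}$ is finite for one integer $m\ge d+2$ with $m\equiv d\pmod 2$, then $X_{\ov k}$ is defined over $\Qb$.

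Conversely, assume the Bass conjecture. Then, for any $X$ such that $X_{\ov k}$ is defined over $\Qb$, the group $K_m(X)\{p\}$ is finite for all $m\ge d+1$.
\end{cor}

For curves we get the following unconditional statement. Its last part applies, for example, to every elliptic curve with transcendental $j$-invariant.

\begin{cor}\label{cor:Curve}
Let $C$ be a smooth, projective, geometrically connected curve of genus $g$ over $k$. Let $g_0$ be the largest dimension of an abelian subvariety of its geometric Jacobian that is defined over $\Qb$.
\begin{enumerate}
\item For even $m\ge2$, the group $K_m(C)\{p\}$ is finite.
\item For odd $m\ge3$, we have $r_m\ge 2(g-g_0)[k:\Q_p]$.
\item Suppose that $g_0=0$. Then $r_m=2g[k:\Q_p]$ for odd $m\ge3$. For even $m\ge4$, the group $K_m(C)$ is the direct sum of a finite group and a uniquely divisible group.
\end{enumerate}
\end{cor}

Theorem~\ref{thm:Main} is not a complete unconditional answer. When the constant part is not algebraic, as for a curve of positive genus defined over $\Q$, we prove equality only under the Bass conjecture. We make no progress on the Bass and Parshin conjectures themselves.

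\subsection{Bloch's higher Chow groups}
Theorem~\ref{thm:Main} follows from a statement in each weight.

\begin{thm}\label{thm:Chow}
Let $n,j\ge0$ be integers with $n\le j$ or $n\ge d+2$, and put $i=2n-j-2$. Then $\CH^n(X,j)\{p\}$ is the direct sum of a finite group and $(\Q_p/\Z_p)^r$, where $r\ge[k:\Q_p]\,v_i(X)$. Equality holds if $V^i_\con$ is spanned by classes of algebraic cycles, or if the Bass conjecture holds.
\end{thm}

\subsection{Higher local fields}
The next theorem shows that neither the restriction on the prime nor the bound $m\ge d+N$ in \cite{GKR} can be removed.

\begin{thm}\label{thm:Higher}
Let $p$ be a prime and let $N\ge1$.
\begin{enumerate}
\item Let $k_N$ be any $N$-local field of characteristic zero with last residue characteristic $p$. There is an elliptic curve $E$ over $k_N$ such that $K_m(E)$ contains $\Q_p/\Z_p$ for every odd $m\ge3$.
\item For every $d\ge1$, there are an $N$-local field with last residue characteristic $p$ and a smooth projective variety $X$ of dimension $d$ over it such that $K_{d+N-1}(X)$ contains $\Q_l/\Z_l$ for every prime $l$.
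\end{enumerate}
\end{thm}

For $d=N=1$, examples with infinite prime-to-$p$ torsion in $K_1$ are due to Asakura and Saito \cite{AS}.

\subsection{Approximation in Galois cohomology}
The upper bounds rest on the following result. It requires no hypothesis on the image of the representation.

\begin{thm}\label{thm:Approx}
Let $K\subset k$ be a number field. Let $V$ be a continuous finite-dimensional $\Q_p$-representation of $G_K$, unramified outside finitely many places. Then there are a finite extension $k'/k$ and a number field $L$ with $K\subset L\subset k'$ such that
\[
H^1(L,V)\longrightarrow H^1(k',V)
\]
is surjective.
\end{thm}

\subsection{Outline of proofs}
By the norm residue theorem, the divisible torsion in Theorem~\ref{thm:Chow} measures the part of $H^1(k,V^i(n))$ that is missed by the regulator. This space has dimension $[k:\Q_p]\dim V^i$. We use this link as in \cite{As} and \cite{AS}.

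In Section~\ref{sec:Const} we study the constant part. In Section~\ref{sec:Rig} we show that the regulator takes values in $H^1(k,V^i_\con(n))$. This is an $l$-adic form of Beilinson's rigidity principle \cite{Be}. We prove it by spreading out and comparing weights, a method that goes back to Jannsen and to Raskind (see \cite{Ra}). The lower bounds follow in Section~\ref{sec:Lower}.

In Section~\ref{sec:Approx} we prove Theorem~\ref{thm:Approx} by twisting $V$ with a character that kills a dual Selmer group. The step that lowers the Selmer rank is adapted from Mazur and Rubin \cite{MR1}, \cite{MR2}. A preliminary twist of order prime to $p$ lets us apply it to a representation that is residually trivial. In Section~\ref{sec:Upper} we combine this with Deligne's theorem of the fixed part to show that the regulator fills the constant part. Sections~\ref{sec:K} and~\ref{sec:Higher} contain the applications to $K$-groups.

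\subsection{Notations}
We fix an algebraic closure $\ov k$ of $k$, and $\Qb$ is the algebraic closure of $\Q$ in $\ov k$. The absolute Galois group of a field $E$ is $G_E$. For a variety $S$ over a number field, $\ov S$ is its base change to $\Qb$.

We write $H^a_M(X,\Z(n))=\CH^n(X,2n-a)$ for motivic cohomology. Cohomology without a subscript is \'etale or Galois cohomology. With $l$-adic coefficients it is continuous cohomology in the sense of \cite{Ja}.

For an abelian group $A$ and a prime $l$, we let $A\{l\}$ be the $l$-primary torsion subgroup, and we put
\[
T_lA=\Hom(\Q_l/\Z_l,A),\qquad \crk_l A=\dim_{\Q_l}(T_lA\otimes\Q).
\]
For an integer $r\ge 0$, the group $A$ contains $(\Q_l/\Z_l)^r$ if and only if $\crk_lA\ge r$. If $A\{l\}$ has finitely many elements of order $l$, it is the direct sum of $(\Q_l/\Z_l)^{\crk_lA}$ and a finite group.

\section{The constant part of \'etale cohomology}\label{sec:Const}

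Throughout the paper, $k$ and $X$ are as in Theorem~\ref{thm:Main}. In this section and the next, $l$ is any prime and $V^i=H^i(X_{\ov k},\Q_l)$.

Let $F\subset k$ be a finitely generated field over which $X$ is defined, and let $K$ be the algebraic closure of $\Q$ in $F$. A \emph{spread} of $X$ is a smooth projective morphism $f\colon\sX\to S$ whose generic fibre is a model of $X$ over $F$, where $S$ is a smooth geometrically connected $K$-variety with function field $F$. We call the spread \emph{complete} if $S$ is projective. We put $\sV^i=R^if_*\Q_l$.

The group $\Gamma_F=\Gal(\ov F/F\Qb)$ acts on $V^i$ through its quotient $\pi_1(\ov S)$. This action is semisimple by \cite[Th\'eor\`eme~4.2.6]{De71} and the comparison with Betti cohomology. Let $V^i_\con$ be the space of vectors with finite $\Gamma_F$-orbit.

\begin{lem}\label{lem:Dec}
There is a $G_F$-stable decomposition $V^i=V^i_\con\oplus V^i_\var$ such that no open subgroup of $\Gamma_F$ fixes a nonzero vector of $V^i_\var$. It does not change if $F$ is replaced by a finitely generated extension. It is compatible with the hard Lefschetz isomorphisms, and $V^i_\con$ is orthogonal to $V^{2d-i}_\var$ under the Poincar\'e pairing.
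\end{lem}

\begin{proof}
Let $\Gamma'$ be an open subgroup of $\Gamma_F$ which acts trivially on $V^i_\con$. It acts semisimply on $V^i$, and its space of invariants is $V^i_\con$. Hence the span $V^i_\var$ of the vectors $(\gamma-1)x$, for $\gamma\in\Gamma'$ and $x\in V^i$, is a complement of $V^i_\con$. This span can only decrease when $\Gamma'$ shrinks, and its dimension stays the same. So it is independent of $\Gamma'$. It is $G_F$-stable because $\Gamma_F$ is normal in $G_F$.

If $F'/F$ is finitely generated, the image of $\Gamma_{F'}$ in $\Gamma_F$ is open. This proves the second assertion. The last one follows from the description of $V^i_\var$, since $\Gamma_F$ acts trivially on $\Q_l(1)$.
\end{proof}

Any two models of $X$ become isomorphic over a larger finitely generated subfield of $k$. So the decomposition depends only on $X$, and it is $G_k$-stable. By comparison with Betti cohomology, $v_i(X)=\dim V^i_\var$ is independent of $l$.

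\begin{prop}\label{prop:Torelli}
\begin{enumerate}
\item With the notation of Corollary~\ref{cor:Curve}, we have $v_1(C)=2(g-g_0)$.
\item Let $X$ be as in the first part of Corollary~\ref{cor:Alg}. If $v_d(X)=0$, then $X_{\ov k}$ is defined over $\Qb$.
\end{enumerate}
\end{prop}

\begin{proof}
After enlarging $k$ and passing to a finite cover of $S$, we can assume that $\pi_1(\ov S)$ acts trivially on the constant part. By the theorem of the fixed part \cite[\S4.1]{De71}, the constant part then underlies a constant sub-variation of Hodge structure over $S(\C)$.

(1) An abelian subvariety defined over $\Qb$ gives a summand of $V^1$ on which an open subgroup of $\Gamma_F$ acts trivially. Hence $\dim V^1_\con\ge2g_0$. Conversely, the constant sub-variation corresponds to a constant isogeny factor $B\times S_\C$ of the relative Jacobian \cite[4.4.3]{De71}. The abelian variety $B$ is an isogeny factor of a fibre over a point of $S(\Qb)$, so it is defined over $\Qb$. Homomorphisms of abelian varieties do not change under extensions of algebraically closed fields. Thus $B$ is an isogeny factor of the geometric Jacobian of $C$, and $\dim V^1_\con=2\dim B\le 2g_0$.

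(2) For a curve, (1) shows that the Jacobian is defined over $\Qb$. So is its principal polarization, and we conclude by the Torelli theorem. Hyperplanes and quadrics are geometrically defined over $\Qb$.

In the remaining cases, the cup product map
\[
H^1(X,T_X)\longrightarrow\bigoplus_a\Hom\big(H^{d-a}(X,\Omega^a),H^{d-a+1}(X,\Omega^{a-1})\big)
\]
is injective. If the canonical bundle is trivial, this follows by contracting with a volume form. For hypersurfaces it is the infinitesimal Torelli theorem of Griffiths \cite{Gr}. Shrinking $S$, we can assume that injectivity holds on every fibre and that $h^1(T)$ is constant on the fibres.

The period map is constant, so the Kodaira--Spencer map vanishes everywhere. The family is therefore analytically locally trivial \cite[Theorem~4.6]{Ko}. It follows that all complex fibres are isomorphic to a fibre $X_0$ over a point of $S(\Qb)$. The scheme ${\rm Isom}_{\ov S}(\ov\sX,X_0\times\ov S)$ is a countable union of schemes of finite type, and it surjects onto $S(\C)$. So one of these schemes dominates $\ov S$. This gives $X_{\ov k}\cong (X_0)_{\ov k}$.
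\end{proof}

\section{Rigidity of the regulator}\label{sec:Rig}

\subsection{Recollection of the cycle class map}
Let $Z$ be a smooth variety over a field $E$ of characteristic zero. There are exact sequences
\begin{equation}\label{eqn:Bock}
0\to H^a_M(Z,\Z(n))/l^r\to H^a_M(Z,\Z/l^r(n))\to H^{a+1}_M(Z,\Z(n))[l^r]\to0 ,
\end{equation}
and their colimit with coefficients $\Q_l/\Z_l$. By the norm residue theorem \cite{Vo}, \cite{GL}, we have
\begin{equation}\label{eqn:BL}
H^a_M(Z,\Z/l^r(n))\xrightarrow{\ \cong\ }H^a(Z,\Z/l^r(n))\quad\text{if } a\le n \text{ or } n\ge\dim Z+{\rm cd}_l(E).
\end{equation}
The maps to \'etale cohomology lift to a cycle class map
\[
\cl\colon H^a_M(Z,\Z(n))\to H^a(Z,\Z_l(n)).
\]
It commutes with pull-backs, products and norms for finite field extensions.

Let $\Lambda$ be $\Q_l$ or $\Q_l/\Z_l$. We write $H^{i+1}(Z,\Lambda(n))_0$ for the kernel of the restriction to $Z_{\ov E}$. The Hochschild--Serre spectral sequence gives a map
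\[
e\colon H^{i+1}(Z,\Lambda(n))_0\longrightarrow H^1\big(E,H^i(Z_{\ov E},\Lambda(n))\big).
\]
If $Z$ is projective and $\Lambda=\Q_l$, the spectral sequence degenerates by hard Lefschetz \cite{De68}. In that case $e$ is surjective.

\subsection{The rigidity statement}
\begin{defn}
A pair of integers $(i,n)$ with $n\ge0$ is \emph{stable} for $X$ if $n\ge\min(i,d)+2$. It is \emph{rigid} for $X$ if $0\le i\le2d$ and one of the following holds.
\begin{enumerate}
\item[(a)] The pair is stable.
\item[(b)] The variety $X$ has a complete spread, and $n\ge i+1\ge2$.
\end{enumerate}
\end{defn}

Since ${\rm cd}(k)=2$, the map \eqref{eqn:BL} for $X$ is an isomorphism in degree $a=i+1$ whenever $(i,n)$ is stable or rigid.

\begin{prop}\label{prop:Rig}
Let $(i,n)$ be rigid for $X$, and let $\Omega$ be any field containing $k$. For every $\xi\in H^{i+1}_M(X_\Omega,\Z(n))$, the class $\cl(\xi)$ lies in $H^{i+1}(X_\Omega,\Q_l(n))_0$. The component of $e(\cl(\xi))$ in $H^1(\Omega,V^i_\var(n))$ is zero.
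\end{prop}

\begin{proof}
The element $\xi$ is defined over a finitely generated subfield of $\Omega$, which we may take to contain a field of definition of $X$. We can therefore find a number field $K$, a smooth geometrically connected $K$-variety $S$, a dominant morphism $\Spec\Omega\to S$ and a smooth projective $f\colon\sX\to S$ such that $(X_\Omega,\xi)$ is the pull-back of a pair $(\sX,\tilde\xi)$. By Lemma~\ref{lem:Dec}, the decomposition of $V^i$ comes from a decomposition $\sV^i=\sV^i_\con\oplus\sV^i_\var$ of lisse sheaves, and $H^0(\ov S,\sV^i_\var)=0$.

Below, the weights of a representation of $G_K$ are those of the geometric Frobenius elements at almost all primes. We use Deligne's bounds \cite{De80}. Note that a representation whose weights are all negative has no invariants.

In both cases (a) and (b) we have $2n\ge i+3$. The fibres of $\sV^{i+1}(n)$ at closed points are thus pure of weight $i+1-2n<0$. Hence $H^0(S,\sV^{i+1}(n))=0$. By the Leray spectral sequence, $\cl(\tilde\xi)$ defines a class in $H^1(S,\sV^i(n))$. Pulling back to $\Omega$, we see that $\cl(\xi)$ lies in $H^{i+1}(X_\Omega,\Q_l(n))_0$ and that this class maps to $e(\cl(\xi))$.

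It now suffices to prove that $H^1(S,\sV^i_\var(n))=0$. Since $H^0(\ov S,\sV^i_\var)=0$, the inflation-restriction sequence embeds this group into $H^1(\ov S,\sV^i(n))^{G_K}$. We are thus reduced to showing that all weights of $H^1(\ov S,\sV^i)$ are less than $2n$.

(a) The Leray spectral sequence of $\ov\sX\to\ov S$ degenerates \cite{De68}. So $H^1(\ov S,\sV^i)$ is a subquotient of $H^{i+1}(\ov\sX,\Q_l)$, and its weights are at most $2i+2$. For $i>d$, hard Lefschetz gives $\sV^i\cong\sV^{2d-i}(d-i)$. The weights are then at most
\[
2(2d-i)+2+2(i-d)=2d+2 .
\]
In either case they are at most $2\min(i,d)+2<2n$.

(b) We can assume that $S$ dominates the base of the given complete spread. By resolution of singularities, $f$ then extends to a smooth projective family over a smooth projective compactification $S^c$ of $S$. Let $D$ be the smooth locus of the divisorial part of $S^c\setminus S$. Purity gives an exact sequence
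\[
0\to H^1(\ov S{}^c,\sV^i)\to H^1(\ov S,\sV^i)\to H^0(\ov D,\sV^i)(-1).
\]
The left term is a subquotient of $H^{i+1}$ of a smooth projective variety, so it is pure of weight $i+1$. The right term is pure of weight $i+2$, as one sees by restricting to closed points. Since $i+2<2n$, we are done.
\end{proof}

\section{Divisible torsion in motivic cohomology}\label{sec:Lower}

We first prove a lower bound which holds for every prime and survives field extensions.

\begin{thm}\label{thm:Lower}
Let $l$ be a prime and let $(i,n)$ be rigid for $X$. Let $\Omega/k$ be a field extension in which $k$ is algebraically closed. Then
\[
\crk_l\,H^{i+2}_M(X_\Omega,\Z(n))\ \ge\ \dim_{\Q_l}H^1(k,V^i_\var(n)).
\]
\end{thm}

\begin{proof}
Put $W=H^1(k,V^i_\var(n))$. Choose a linear map $s\colon W\to H^{i+1}(X,\Q_l(n))_0$ such that $e\circ s$ is the inclusion of $W$. Using \eqref{eqn:BL} and \eqref{eqn:Bock}, we define $\theta$ as the composite
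\[
W\xrightarrow{s}H^{i+1}(X,\Q_l(n))\to H^{i+1}(X,\Q_l/\Z_l(n))\cong H^{i+1}_M(X,\Q_l/\Z_l(n))\to H^{i+2}_M(X_\Omega,\Z(n))\{l\}.
\]
We claim that the kernel of $\theta$ is contained in a lattice of $W$. Granting this, the image of $\theta$ is a divisible $l$-primary group which surjects onto $(\Q_l/\Z_l)^{\dim W}$. This proves the theorem.

Let $A$ be the quotient of $H^i(X_{\ov k},\Q_l/\Z_l(n))$ by the image of $V^i_\con(n)$. The natural map $V^i_\var(n)\to A$ has a lattice as its kernel, and it has finite cokernel. The kernel of $W\to H^1(k,A)$ is therefore a finitely generated $\Z_l$-module.

Suppose that $\theta(w)=0$. By \eqref{eqn:Bock}, there are $\xi\in H^{i+1}_M(X_\Omega,\Z(n))$ and $r\ge0$ such that $s(w)$ and $l^{-r}\cl(\xi)$ have the same image in $H^{i+1}(X_\Omega,\Q_l/\Z_l(n))_0$. Apply $e$ and project to $H^1(\Omega,A)$. By Proposition~\ref{prop:Rig}, the class $l^{-r}\cl(\xi)$ maps to zero. Hence so does $w$. The map $G_\Omega\to G_k$ is surjective, so the inflation $H^1(k,A)\to H^1(\Omega,A)$ is injective. Thus $w$ lies in the kernel of $W\to H^1(k,A)$. This proves the claim.
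\end{proof}

From here to the end of Section~\ref{sec:K}, we take $l=p$ unless another prime is named.

\begin{lem}\label{lem:HT}
Let $(i,n)$ be stable for $X$, and let $U$ be a $G_k$-subquotient of $V^i$. Then
\[
H^0(k,U(n))=H^2(k,U(n))=0,\qquad \dim H^1(k,U(n))=[k:\Q_p]\dim U .
\]
Moreover, $e$ is defined on all of $H^{i+1}(X,\Q_p(n))$, and it is an isomorphism onto $H^1(k,V^i(n))$.
\end{lem}

\begin{proof}
By the Hodge--Tate decomposition \cite{Fa}, $V^j\otimes\C_p$ is a sum of modules $\C_p(-a)$ with $0\le a\le\min(j,d)$. If $j\le i+1$, then $n>\min(j,d)$. So no subquotient of $V^j(n)$ has nonzero invariants.

If $j\le i$, then $n-1>\min(j,d)$. So no subquotient of $(V^j)^*(1-n)$ has nonzero invariants. By local duality, $H^2(k,-)$ vanishes on every subquotient of $V^j(n)$.

The dimension formula is now Tate's Euler characteristic formula. The last assertion follows from the Hochschild--Serre spectral sequence.
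\end{proof}

For a stable pair $(i,n)$, we let
\[
R^{i,n}(X)\subset H^1(k,V^i(n))
\]
be the $\Q_p$-span of the image of the regulator $e\circ\cl$ on $H^{i+1}_M(X,\Z(n))$. By Proposition~\ref{prop:Rig},
\begin{equation}\label{eqn:Rcon}
R^{i,n}(X)\subset H^1(k,V^i_\con(n)).
\end{equation}

\begin{prop}\label{prop:Formula}
Let $(i,n)$ be stable for $X$. Then $H^{i+2}_M(X,\Z(n))[p]$ is finite, and
\[
\crk_p\,H^{i+2}_M(X,\Z(n))=[k:\Q_p]\dim V^i-\dim R^{i,n}(X).
\]
The $p$-adic completion of $H^{i+1}_M(X,\Z(n))$ is a finitely generated $\Z_p$-module of rank $\dim R^{i,n}(X)$.
\end{prop}

\begin{proof}
For $a=i+1$, the middle term of \eqref{eqn:Bock} is an \'etale cohomology group of $X$, so it is finite. This gives the first assertion. Passing to the inverse limit, we obtain an exact sequence of finitely generated $\Z_p$-modules
\[
0\to H^{i+1}_M(X,\Z(n))^\wedge\to H^{i+1}(X,\Z_p(n))\to T_pH^{i+2}_M(X,\Z(n))\to0 .
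\]
The left term is generated over $\Z_p$ by the image of $H^{i+1}_M(X,\Z(n))$. We conclude by tensoring with $\Q$ and applying Lemma~\ref{lem:HT}.
\end{proof}

\section{Approximation in Galois cohomology}\label{sec:Approx}

In this section we prove Theorem~\ref{thm:Approx}. We use the Poitou--Tate sequence, the Greenberg--Wiles formula and the Grunwald--Wang theorem \cite[8.6.10, 8.7.9, 9.2.8]{NSW}.

\subsection{Reductions}
Let $T\subset V$ be a stable lattice. We are free to enlarge $K$ and $k$. We can thus assume that:
\begin{enumerate}
\item $k=K_v$ for a place $v$ of $K$;
\item $\mu_{p^2}\subset K$, and $G_K$ acts trivially on $T/p^2$;
\item $[K:\Q]\ge4[k:\Q_p]$.
\end{enumerate}
To obtain (3) after (1) and (2), replace $K$ by a quartic extension in which $v$ splits completely. By (2), the field $K$ is totally imaginary. By (3), it has a place above $p$ other than $v$.

Let $\ell=2$ if $p$ is odd, and let $\ell=3$ if $p=2$. Fix a primitive $p$-th root of unity $\zeta$. Put $\sO=\Z_p[\zeta,\mu_\ell]$ and $\lambda=\zeta-1$. Then $\lambda$ is a uniformizer of $\sO$. Let $E$ be the fraction field of $\sO$ and $\F$ its residue field.

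Let $\Sigma_0$ consist of the places above $p$ and the finite places where $V$ ramifies. Choose a character $\eta\colon G_K\to\mu_\ell\subset\sO^\times$ which is trivial on the decomposition group at $v$ and nontrivial on the decomposition group at every other place of $\Sigma_0$. Add the ramified places of $\eta$ to $\Sigma_0$. Then $\eta$ is still locally nontrivial at every place of $\Sigma_0\setminus\{v\}$.

\subsection{Killing a Selmer group}
We call $(Q,\chi)$ an \emph{admissible pair} if the following hold.
\begin{itemize}
\item $Q$ is a finite set of primes outside $\Sigma_0$, and $\eta$ is locally trivial at each of them.
\item $\chi\in\Hom(G_K,\F_p)$ is locally trivial at every place of $\Sigma_0$, and it is ramified exactly at $Q$.
\end{itemize}
For such a pair, we define subspaces $\Sel^{\pm}(Q,\chi)\subset H^1(K,\F(\eta^{\pm1}))$ by the following local conditions.
\[
\begin{array}{c|c|c|c|c}
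 & v & \Sigma_0\setminus\{v\} & q\in Q & \text{elsewhere}\\ \hline
\Sel^+ & \text{zero} & \text{none} & \text{in }\F\chi_q & \text{unramified}\\
\Sel^- & \text{none} & \text{zero} & \text{in }\F\chi_q & \text{unramified}
\end{array}
\]
For $q\nmid p$, the space $H^1(K_q,\F)$ has dimension two. The local pairing on it is alternating, because $-1$ is a $p$-th power in $K$. So every line is its own annihilator. The two systems of local conditions are therefore dual to each other.

We apply the Greenberg--Wiles formula. The global invariants vanish, as $\eta\ne1$. The place $v$ contributes $-1$, and so does each complex place. A prime of $Q$ contributes $0$. At $w\in\Sigma_0\setminus\{v\}$, both $H^0$ and $H^2$ vanish, so the contribution is $[K_w:\Q_p]$ if $w\mid p$ and $0$ otherwise. Using (3), we get
\begin{equation}\label{eqn:GW}
\dim\Sel^+(Q,\chi)-\dim\Sel^-(Q,\chi)=\tfrac12[K:\Q]-[k:\Q_p]-1\ \ge\ 0 .
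\end{equation}

\begin{lem}\label{lem:Kill}
There is an admissible pair with $\Sel^-(Q,\chi)=0$.
\end{lem}

\begin{proof}
The pair $(\emptyset,0)$ is admissible. Suppose that $(Q,\chi)$ is admissible and that $0\ne x\in\Sel^-(Q,\chi)$. It suffices to find an admissible pair with a smaller $\Sel^-$. By \eqref{eqn:GW}, there is a nonzero $y\in\Sel^+(Q,\chi)$.

Put $\Sigma=\Sigma_0\cup Q$. Let $\Delta\subset K^\times/K^{\times p}$ be the finite group of classes whose valuation is divisible by $p$ at all primes outside $\Sigma$. Let $M$ be the compositum of $K(\Delta^{1/p})$ and the field cut out by $\eta$.

The group $\Gal(M/K)$ is abelian, and it acts on $\F(\eta^{\pm1})$ by a nontrivial character. Hence $H^1(M/K,\F(\eta^{\pm1}))=0$. It follows that $x$ and $y$ restrict to nonzero homomorphisms $G_M\to\F$. A group is not the union of two proper subgroups, so some element of $G_M$ lies outside both kernels. By Chebotarev's theorem, there is a prime $q\notin\Sigma$ which splits completely in $M$ and satisfies $x_q\ne0$ and $y_q\ne0$.

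Since $\chi$ is unramified outside $\Sigma$, it is the Kummer character of an element of $\Delta$. So $\chi_q=0$.

Next, consider the Selmer group for $\F_p$ with the zero condition on $\Sigma$ and the unramified condition elsewhere. Its dual Selmer group is $\Delta$. Every element of $\Delta$ is a $p$-th power in $K_q$. So if we relax the condition at $q$, the dual group does not change. By the Greenberg--Wiles formula, the Selmer group grows. We get a character $\chi'$ which is locally trivial on $\Sigma$ and ramified exactly at $q$.

The pair $(Q\cup\{q\},\chi+\chi')$ is admissible, and it imposes the old local conditions away from $q$. Let $z$ belong to its group $\Sel^-$. The local pairings of $z$ with $y$ sum to zero, and they vanish away from $q$. Thus $z_q$ is orthogonal to $y_q$. As $y_q$ spans the unramified line, $z_q$ is unramified. But $z_q$ also lies on the ramified line $\F\chi'_q$, so $z_q=0$. The new group is therefore contained in $\Sel^-(Q,\chi)$, and it does not contain $x$.
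\end{proof}

\subsection{Proof of Theorem~\ref{thm:Approx}}
Take $(Q,\chi)$ as in Lemma~\ref{lem:Kill}, and put $\Sigma=\Sigma_0\cup Q$. Let $G_\Sigma$ be the Galois group of the maximal extension of $K$ unramified outside $\Sigma$. Define
\[
\psi=\eta\cdot\zeta^{\chi},\qquad T_\psi=T\otimes_{\Z_p}\sO(\psi),\qquad A=\Hom_\sO(T_\psi,E/\sO)(1).
\]
By (2), the group $G_K$ acts on $A[\lambda^2]$ through $\psi^{-1}$. In particular, $A[\lambda]$ is a sum of copies of $\F(\eta^{-1})$.

We claim that a class $c\in H^1(G_\Sigma,A)$ which is locally trivial on $\Sigma\setminus\{v\}$ is zero. It is enough to prove this when $\lambda c=0$. Then $c$ lifts to $z\in H^1(G_\Sigma,A[\lambda])$. For $w\in\Sigma\setminus\{v\}$, the class $z_w$ is the coboundary of an element of $H^0(K_w,A)$.

If $w\in\Sigma_0\setminus\{v\}$, then $H^0(K_w,A[\lambda])=0$. Hence $H^0(K_w,A)=0$ and $z_w=0$.

If $w=q\in Q$, then inertia acts on $A$ through the nontrivial character $\zeta^{-\chi}$. So $H^0(K_q,A)\subset A[\lambda]$. Write an invariant element as $a=\lambda b$ with $b\in A[\lambda^2]$. Its coboundary is the cocycle
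\[
\sigma\longmapsto(\zeta^{-\chi(\sigma)}-1)\,b=-\chi(\sigma)\,a .
\]
Thus each coordinate of $z_q$ lies in $\F\chi_q$.

We conclude that every coordinate of $z$ lies in $\Sel^-(Q,\chi)=0$. This proves the claim.

By Poitou--Tate duality, the annihilator of the image of
\begin{equation}\label{eqn:PT}
H^1(G_\Sigma,T_\psi)\longrightarrow H^1(K_v,T_\psi)
\end{equation}
consists of the localizations at $v$ of the classes in the claim. Hence \eqref{eqn:PT} is surjective.

Let $L$ be the field cut out by $\psi$. Since $\psi$ is locally trivial at $v$, we have $L\subset k$. After inverting $p$, the map \eqref{eqn:PT} factors through
\[
H^1(L,V)\otimes_{\Q_p}E\longrightarrow H^1(k,V)\otimes_{\Q_p}E .
\]
So this map is surjective, and the theorem follows. \qed

\section{The regulator on the constant part}\label{sec:Upper}

We need the following standard comparison. Two abelian groups are \emph{isogenous} if there are homomorphisms in both directions whose composites are multiplication by a nonzero integer. Isogenous groups have the same $\crk_l$.

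\begin{lem}\label{lem:Adams}
Let $Z$ be a smooth quasi-projective variety over a field of characteristic zero. Let $l$ be a prime and let $m\ge1$. Then $K_m(Z)\otimes\Z_{(l)}$ is isogenous to $\bigoplus_{n}H^{2n-m}_M(Z,\Z_{(l)}(n))$.
\end{lem}

\begin{proof}
We use the motivic spectral sequence \cite{FS}, \cite{Le}. In total degrees $m$ and $m\pm1$, only the weights $0\le n\le m+1+\dim Z$ occur. Choose an integer $a>1$ prime to $l$. The Adams operation $\psi^a$ acts on the spectral sequence, and it acts on weight $n$ by $a^n$ (see \cite{GS}, \cite{Le}). The relevant differentials are thus killed by nonzero integers $a^n-a^{n'}$. The operators $\prod_{n'\ne n}(\psi^a-a^{n'})$ split the filtration on $K_m(Z)\otimes\Z_{(l)}$ up to a nonzero integer.
\end{proof}

\begin{lem}\label{lem:Bass}
Let $Y$ be a smooth projective variety over a number field $L$, and let $n\ge i+2\ge2$. Suppose that $\dim Y=0$ or that the Bass conjecture holds. Then $T_pH^{i+2}_M(Y,\Z(n))=0$.
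\end{lem}

\begin{proof}
Put $m=2n-i-2\ge2$. Choose a smooth projective model $\sY$ of $Y$ over a ring of $S$-integers of $L$, with closed fibres $\sY_q$. We have the localization sequence
\[
K_m(\sY)\to K_m(Y)\to\bigoplus_qK_{m-1}(\sY_q).
\]
The groups $K_m(\sY)$ and $K_{m-1}(\sY_q)$ are finitely generated. When $\dim Y=0$, this is due to Quillen \cite{Qu}, \cite{Qu2}. A divisible subgroup of $K_m(Y)$ maps to zero in the direct sum. It then lies in a finitely generated group, so it is zero. By Lemma~\ref{lem:Adams}, we get $\crk_pH^{i+2}_M(Y,\Z(n))=0$. This suffices, because a Tate module is torsion-free.
\end{proof}

For a finite extension $k'/k$, corestriction maps $R^{i,n}(X_{k'})$ into $R^{i,n}(X)$. It is also surjective on $H^1(-,U)$ for every $\Q_p$-representation $U$ of $G_k$. In the next two proofs, we may therefore replace $k$ by a finite extension.

\begin{prop}\label{prop:Surj}
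Let $Y$ be a smooth, projective, geometrically connected variety over a number field $K\subset k$, and let $n\ge i+2\ge2$. Suppose that $\dim Y=0$ or that the Bass conjecture holds. Then
\[
R^{i,n}(Y_k)=H^1\big(k,H^i(\ov Y,\Q_p(n))\big).
\]
\end{prop}

\begin{proof}
Put $U=H^i(\ov Y,\Q_p(n))$. By Theorem~\ref{thm:Approx}, we can assume that $H^1(L,U)\to H^1(k,U)$ is surjective for some number field $K\subset L\subset k$. The map $e$ for $Y_L$ is surjective too. By Lemma~\ref{lem:HT}, it is thus enough to consider a class $c\in H^{i+1}(Y_L,\Z_p(n))$ and to show that its restriction $c_k$ lies in the $\Z_p$-span of $\cl(H^{i+1}_M(Y_k,\Z(n)))$.

By \eqref{eqn:BL}, the reductions of $c$ form a compatible system in the groups $H^{i+1}_M(Y_L,\Z/p^r(n))$. Their images under \eqref{eqn:Bock} define an element of $T_pH^{i+2}_M(Y_L,\Z(n))$. This group is zero by Lemma~\ref{lem:Bass}. So for each $r$ there is $\xi_r\in H^{i+1}_M(Y_L,\Z(n))$ such that $c$ and $\cl(\xi_r)$ have the same reduction modulo $p^r$.

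It follows that $c_k-\cl(\xi_r)_k$ is divisible by $p^r$ in $H^{i+1}(Y_k,\Z_p(n))$. This $\Z_p$-module is finitely generated, so its submodules are closed. Letting $r$ grow, we get the result.
\end{proof}

\begin{thm}\label{thm:Upper}
Let $(i,n)$ be stable for $X$. Suppose that $V^i_\con$ is spanned by classes of algebraic cycles, or that the Bass conjecture holds. Then $R^{i,n}(X)=H^1(k,V^i_\con(n))$.
\end{thm}

\begin{proof}
One inclusion is \eqref{eqn:Rcon}. For the other, we can assume that $V^i_\con\ne0$. In particular, $0\le i\le2d$.

Suppose first that $i=2j$ and that $V^i_\con$ is spanned by cycle classes. After enlarging $k$, it has a basis consisting of classes of cycles on $X$. Then $H^1(k,V^i_\con(n))$ is spanned by the cup products of these classes with $H^1(k,\Q_p(n-j))$. Stability gives $n-j\ge2$. By Proposition~\ref{prop:Surj} for a point, $H^1(k,\Q_p(n-j))$ is spanned by the image of $H^1_M(k,\Z(n-j))$. We conclude by taking products in motivic cohomology.

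Now assume the Bass conjecture. If $i>d$, multiplication by the $(i-d)$-th power of a hyperplane class gives an isomorphism
\[
V^{2d-i}_\con(n-i+d)\xrightarrow{\ \cong\ }V^i_\con(n).
\]
It is compatible with the regulators, and the pair $(2d-i,n-i+d)$ is stable. We can therefore assume that $i\le d$, so that $n\ge i+2$.

After enlarging $k$ and $F$ by finite extensions, we can choose a spread $\sX\to S$ over a number field $K\subset k$ such that $V^i_\con=(V^i)^{\pi_1(\ov S)}$. Let $Y$ be a smooth projective compactification of $\sX$. The point $\Spec k\to S$ gives a $k$-morphism $\iota\colon X\to Y_k$. By the theorem of the fixed part \cite[Th\'eor\`eme~4.1.1]{De71}, the map
\[
\iota^*\colon H^i(\ov Y,\Q_p)\to V^i
\]
has image $V^i_\con$. Let $U$ be its kernel. Lemma~\ref{lem:HT} for $Y_k$ gives $H^2(k,U(n))=0$. Hence $\iota^*$ maps $H^1(k,H^i(\ov Y,\Q_p(n)))$ onto $H^1(k,V^i_\con(n))$. The source equals $R^{i,n}(Y_k)$ by Proposition~\ref{prop:Surj}, and $\iota^*R^{i,n}(Y_k)\subset R^{i,n}(X)$. This completes the proof.
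\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Chow}]
We have $\CH^n(X,j)=H^{i+2}_M(X,\Z(n))$. The hypothesis on $n$ and $j$ says exactly that $(i,n)$ is stable. By Lemma~\ref{lem:HT} and \eqref{eqn:Rcon},
\[
\dim R^{i,n}(X)\le[k:\Q_p]\dim V^i_\con .
\]
By Theorem~\ref{thm:Upper}, equality holds under either of the two hypotheses. The theorem now follows from Proposition~\ref{prop:Formula}.
\end{proof}

\section{Algebraic $K$-groups over $p$-adic fields}\label{sec:K}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $m\ge d+1$ and $n\ge0$, and put $i=2n-m-2$. Either $n\le m$, or $n\ge m+1\ge d+2$. So the pair $(i,n)$ is stable for every $n$.

In particular, the groups $H^{2n-m-1}_M(X,\Z/p(n))$ are finite by \eqref{eqn:BL}. The motivic spectral sequence with finite coefficients then shows that $K_{m+1}(X,\Z/p)$ is finite. Hence so is its quotient $K_m(X)[p]$. This gives the asserted form of $K_m(X)\{p\}$. By Lemma~\ref{lem:Adams},
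\[
r_m=\sum_{n\ge0}\crk_p\,\CH^n(X,m).
\]
As $n$ varies, $i$ takes each value in $[0,2d]$ of the parity of $m$ exactly once. We conclude by Theorem~\ref{thm:Chow}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Alg}]
If $r_m=0$ and $m\equiv d\pmod2$, then $v_d(X)=0$ by Theorem~\ref{thm:Main}. So Proposition~\ref{prop:Torelli}(2) applies. Conversely, if $X_{\ov k}$ is defined over $\Qb$, then all $v_i(X)$ vanish, and we apply Theorem~\ref{thm:Main}(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Curve}]
The spaces $V^0$ and $V^2$ are spanned by cycle classes, and $v_1(C)=2(g-g_0)$ by Proposition~\ref{prop:Torelli}(1). Parts (1) and (2), and the first assertion of (3), now follow from Theorem~\ref{thm:Main}.

Let $g_0=0$ and let $m\ge4$ be even. The proof of Theorem~\ref{thm:Main} in degree $m-1$ shows that $K_m(C)/p$ is finite and that all pairs $(2n-m-1,n)$ are stable. By Lemma~\ref{lem:Adams} and Proposition~\ref{prop:Formula}, the $p$-adic completion of $K_m(C)$ has rank $\sum_n\dim R^{2n-m-1,n}(C)$. The degrees $2n-m-1$ are odd and $V^1_\con=0$, so this rank is zero by \eqref{eqn:Rcon}. Thus the order of $K_m(C)/p^r$ is bounded independently of $r$.

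By \cite[Theorem~1.1]{GKR}, the group $K_m(C)$ is the sum of a finite group and a uniquely $p'$-divisible group $D$. The torsion subgroup of $D$ is finite by (1), so it has a torsion-free complement $D'$. The order of $D'/p^r$ equals $|D'/p|^r$, and it is bounded. Hence $D'/p=0$, and $D'$ is uniquely divisible.
\end{proof}

\section{Application to higher local fields}\label{sec:Higher}

We prove Theorem~\ref{thm:Higher} in this section.

\begin{proof}[Proof of Theorem~\ref{thm:Higher}(1)]
By the structure theorem for higher local fields \cite{Zh}, the field $k_N$ contains $\Q_p$, and the algebraic closure $k$ of $\Q_p$ in $k_N$ is a finite extension. Let $E$ be an elliptic curve over $k$ with transcendental $j$-invariant. Then $v_1(E)=2$.

For odd $m\ge3$, put $n=(m+3)/2$. The pair $(1,n)$ is stable. Theorem~\ref{thm:Lower} and Lemma~\ref{lem:HT} give
\[
\crk_p\,H^3_M(E_{k_N},\Z(n))\ge2[k:\Q_p].
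\]
Since $2n-m=3$, we conclude by Lemma~\ref{lem:Adams}.
\end{proof}

For the second part, we need a totally degenerate curve with a complete spread.

\begin{lem}\label{lem:Mumford}
Let $g\ge3$. There are a finite extension $k/\Q_p$ and a curve $C$ of genus $g$ over $k$ with the following properties.
\begin{enumerate}
\item $C$ has a complete spread.
\item $C_{\ov k}$ is not defined over $\Qb$.
\item The Jacobian of $C$ has split toric reduction.
\end{enumerate}
\end{lem}

\begin{proof}
The curves whose Jacobian has potentially toric reduction form a nonempty open subset of $M_g(\ov\Q_p)$. It therefore contains a point of $M_g(\Qb)$. The boundary of $M_g$ in its Satake compactification has codimension at least two. So there is a complete curve in $M_{g,\Qb}$ through this point \cite[Chapter~2]{HM}.

Lift this curve to the moduli space with level $3$ structure, and normalize. We obtain a non-isotrivial smooth family over a smooth projective curve $S$ defined over a number field. We also obtain a $p$-adic field $k$ and a point $s_0\in S(k)$ whose fibre satisfies (3).

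Property (3) persists on a neighbourhood of $s_0$ in $S(k)$. This neighbourhood is uncountable, so it contains a point lying over the generic point of $S$. We let $C$ be the fibre at that point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Higher}(2)]
Take $C$ and $k$ as in Lemma~\ref{lem:Mumford}. Put $X=C^d$, and let $l$ be any prime. The variety $X$ has a complete spread, so the pair $(d,d+1)$ is rigid for $X$.

By property (3), the space $H^1(C_{\ov k},\Q_l)$ contains a subspace $W$ of dimension $g$ on which $G_k$ acts trivially. This subspace is isotropic, because the cup product takes values in $\Q_l(-1)$. By Lemma~\ref{lem:Dec}, the cup product is nondegenerate on the constant part of $H^1(C_{\ov k},\Q_l)$. If the constant part contained $W$, it would thus have dimension $2g$. This contradicts property (2) and Proposition~\ref{prop:Torelli}. So there is $w\in W$ with infinite $\Gamma_F$-orbit.

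The vector $w^{\otimes d}\in V^d=H^d(X_{\ov k},\Q_l)$ is $G_k$-invariant. Its $\Gamma_F$-orbit is infinite, because $w^{\otimes d}$ determines $w$ up to a $d$-th root of unity. Its projection to $V^d_\var$ is therefore a nonzero $G_k$-invariant vector.

Poincar\'e duality gives $(V^d_\var)^*\cong V^d_\var(d)$. By local duality,
\[
H^2(k,V^d_\var(d+1))\cong H^0(k,V^d_\var)^*\ne0 .
\]
The Euler characteristic formula now shows that $H^1(k,V^d_\var(d+1))\ne0$. By Theorem~\ref{thm:Lower}, the group $H^{d+2}_M(X,\Z(d+1))$ contains $\Q_l/\Z_l$. By Lemma~\ref{lem:Adams}, so does $K_d(X)$. This settles the case $N=1$.

For any field $E\supset k$, multiplication by $\{t\}$ defines a map $K_m(X_E)\to K_{m+1}(X_{E((t))})$. Up to sign, it is split by the boundary map in the localization sequence of $X_{E[[t]]}$. Hence $K_d(X)$ embeds into $K_{d+N-1}(X_{k_N})$ for $k_N=k((t_1))\cdots((t_{N-1}))$. This completes the proof.
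\end{proof}

\begin{thebibliography}{99}

\bibitem{As} M. Asakura, \emph{Surjectivity of $p$-adic regulators on $K_2$ of Tate curves}, Invent. Math. \textbf{165} (2006), 267--324.

\bibitem{AS} M. Asakura, S. Saito, \emph{Surfaces over a $p$-adic field with infinite torsion in the Chow group of $0$-cycles}, Algebra Number Theory \textbf{1} (2007), 163--181.

\bibitem{Be} A. Beilinson, \emph{Higher regulators and values of $L$-functions}, J. Soviet Math. \textbf{30} (1985), 2036--2070.

\bibitem{De68} P. Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES \textbf{35} (1968), 107--126.

\bibitem{De71} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem{De80} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem{Fa} G. Faltings, \emph{$p$-adic Hodge theory}, J. Amer. Math. Soc. \textbf{1} (1988), 255--299.

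\bibitem{FS} E. Friedlander, A. Suslin, \emph{The spectral sequence relating algebraic $K$-theory to motivic cohomology}, Ann. Sci. \'Ecole Norm. Sup. \textbf{35} (2002), 773--875.

\bibitem{GL} T. Geisser, M. Levine, \emph{The Bloch--Kato conjecture and a theorem of Suslin--Voevodsky}, J. Reine Angew. Math. \textbf{530} (2001), 55--103.

\bibitem{GS} H. Gillet, C. Soul\'e, \emph{Filtrations on higher algebraic $K$-theory}, Proc. Sympos. Pure Math. \textbf{67} (1999), 89--148.

\bibitem{Gr} P. Griffiths, \emph{On the periods of certain rational integrals I, II}, Ann. of Math. \textbf{90} (1969), 460--541.

\bibitem{GKR} R. Gupta, A. Krishna, J. Rathore, \emph{Motivic cohomology and $K$-groups of varieties over higher local fields}, arXiv:2603.21000 (2026).

\bibitem{HM} J. Harris, I. Morrison, \emph{Moduli of curves}, Grad. Texts in Math. \textbf{187}, Springer, 1998.

\bibitem{Ja} U. Jannsen, \emph{Continuous \'etale cohomology}, Math. Ann. \textbf{280} (1988), 207--245.

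\bibitem{Ko} K. Kodaira, \emph{Complex manifolds and deformation of complex structures}, Grundlehren Math. Wiss. \textbf{283}, Springer, 1986.

\bibitem{Le} M. Levine, \emph{$K$-theory and motivic cohomology of schemes}, preprint (1999); \emph{The homotopy coniveau tower}, J. Topol. \textbf{1} (2008), 217--267.

\bibitem{MR1} B. Mazur, K. Rubin, \emph{Kolyvagin systems}, Mem. Amer. Math. Soc. \textbf{168} (2004), no.~799.

\bibitem{MR2} B. Mazur, K. Rubin, \emph{Diophantine stability}, with an appendix by M. Larsen, Amer. J. Math. \textbf{140} (2018), 571--616.

\bibitem{NSW} J. Neukirch, A. Schmidt, K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Grundlehren Math. Wiss. \textbf{323}, Springer, 2008.

\bibitem{PW} C. Pedrini, C. Weibel, \emph{The higher $K$-theory of complex varieties}, $K$-Theory \textbf{21} (2000), 367--385.

\bibitem{Qu} D. Quillen, \emph{Finite generation of the groups $K_i$ of rings of algebraic integers}, Lecture Notes in Math. \textbf{341}, Springer, 1973, 179--198.

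\bibitem{Qu2} D. Quillen, \emph{On the cohomology and $K$-theory of the general linear groups over a finite field}, Ann. of Math. \textbf{96} (1972), 552--586.

\bibitem{Ra} W. Raskind, \emph{Higher $l$-adic Abel--Jacobi mappings and filtrations on Chow groups}, Duke Math. J. \textbf{78} (1995), 33--57.

\bibitem{Vo} V. Voevodsky, \emph{On motivic cohomology with $\Z/l$-coefficients}, Ann. of Math. \textbf{174} (2011), 401--438.

\bibitem{Zh} I. Zhukov, \emph{Higher dimensional local fields}, in: Invitation to higher local fields, Geom. Topol. Monogr. \textbf{3} (2000), 5--18.

\end{thebibliography}

\end{document}
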